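# Gamma-Ray Constraints on Scalar Dark Matter Decay from 0.3 to 10 GeV with Fermi-LAT and EGRET Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We constrain the decay of Higgs-mixed scalar dark matter between the two-pion threshold and 10 GeV, where x-ray and positron searches are weakest. We convert published Fermi-LAT line limits into limits on the spectral edge from $\pi^0\pi^0$ decays. We also derive, from isospin and relativistic kinematics, a limit on hadronic decays that holds for any hadron spectrum. Below the kaon threshold the lifetime exceeds $2\times10^{26}$ s, and the edge raises this to about $5\times10^{26}$ s. From 1 to 10 GeV, outside the $\tau$ and charm threshold region, we find $(3\text{–}6)\times10^{25}$ s. The mixing angle satisfies $\theta<9\times10^{-22}$ at every mass from 0.31 to 10 GeV, and $\theta<1.6\times10^{-23}$ at the upper end. The smallest value previously quoted below 10 GeV is $10^{-21}$.

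## I. Introduction

Dark matter need not be exactly stable, and even very slow decays can leave a measurable flux of photons or cosmic rays. In portal models, one coupling controls every decay channel, so different observations test the same parameter.

Nguyen, John, Linden and Tait [1] used this fact to constrain dark photons and Higgs-mixed scalars from 1 MeV to 2 TeV. Their scalar limits are $10^{26}$–$10^{27}$ s above 10 GeV, from AMS-02. At lower masses, INTEGRAL gives $10^{21}$–$10^{25}$ s, with the weakest values above the pion mass. A later study added the 511 keV line, Voyager and eROSITA [2, 3]. H$\alpha$ emission and gas heating in Leo T provide further limits, which are most competitive below 100 MeV [4].

None of these analyses uses the gamma rays from $\pi^0$ decay, which carry a sizable fraction of the scalar's mass. Such photons have been studied for sub-GeV dark matter with exclusive final states [5–7], and for masses above 10 GeV, where event generators apply [8]. In between, hadronization is poorly known [9–11].

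In this paper, we obtain gamma-ray limits across this gap without a hadronization model. We use three methods:

- **Photon counting** against the isotropic background. This method is standard [12, 13], and we apply it to $\pi^0\pi^0$ and $\tau^+\tau^-$.
- **An energy-flux bound** that holds for arbitrary hadron multiplicities and spectra.
- **A conversion of line limits into edge limits**, which probes signals well below the isotropic background.

To our knowledge, the last two are new. Isospin constraints on energy partition go back to Ref. [14], and dedicated searches for box-shaped spectra have concentrated on higher energies [15, 16].

Section II gives the decay widths and photon yields. Section III describes the data and derives the limits. Sections IV and V present the results for the scalar and for single channels, and Sec. VI concludes. The appendices contain the kinematics and the systematic uncertainties. All numbers follow from published inputs and one-dimensional integrals. We set $c=\hbar=1$.

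## II. Dark Matter Model and Decays

### A. Scalar dark matter

We consider a scalar $\phi$ of mass $m$ that makes up all of the dark matter and mixes with the Higgs boson through an angle $\theta\ll1$. With $v=246$ GeV and $\beta_i=(1-4m_i^2/m^2)^{1/2}$, the leptonic widths are

$$\Gamma_{\ell\ell}=\theta^2\,\frac{m\,m_\ell^2\,\beta_\ell^3}{8\pi v^2}.\tag{1}$$

Below the charm threshold, $\phi$ couples to hadrons through [9]

$$\mathcal L\supset-\theta\,\frac{\phi}{v}\Big(\tfrac29\,\Theta^\mu_{\ \mu}+\tfrac79\sum_{q=u,d,s}m_q\bar qq\Big),\tag{2}$$

where $\Theta^{\mu\nu}$ is the QCD energy-momentum tensor. Leading-order chiral perturbation theory gives

$$\Gamma_{00}\equiv\Gamma(\phi\to\pi^0\pi^0)=\theta^2\,\frac{\beta_\pi}{32\pi v^2m}\Big(\frac{2m^2+11m_\pi^2}{9}\Big)^2,\tag{3}$$

and the $\pi^+\pi^-$ width is twice as large. Final-state interactions increase both widths below 1 GeV [9], so Eq. (3) is conservative for our purpose.

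The data constrain partial lifetimes $\tau_i=1/\Gamma_i$. We convert these to $\theta$ and to the total lifetime $\tau_\phi$ with the following inputs.

- **0.3–0.987 GeV.** Equations (1) and (3) give $\mathrm{BR}(\pi^0\pi^0)\ge0.20$.
- **0.987–3.73 GeV.** We adopt $\Gamma_{\rm had}\ge4\Gamma_{\mu\mu}$. The ratio is 4.1 at 1 GeV from leading-order pion pairs alone, before any resonant enhancement. It is about 5 at 2 GeV from the perturbative widths of Ref. [9], and larger at higher mass.
- **Above 3.73 GeV.** The limit on $\theta$ needs only Eq. (1). For $\tau_\phi$ at 4–10 GeV we use $\mathrm{BR}(\tau^+\tau^-)\ge0.37$, which follows from Eqs. (30) and (31) of Ref. [9].

### B. Photon yield of hadronic decays

The operator in Eq. (2) is an isoscalar, up to terms proportional to $m_d-m_u$. The hadronic state it creates is therefore an isospin singlet.

For a multiplet of outgoing hadrons, the matrix $\langle a_i^\dagger(\mathbf p)a_j(\mathbf p)\rangle$ then commutes with all isospin rotations. By Schur's lemma it is proportional to $\delta_{ij}$, so all members of the multiplet have the same inclusive spectrum. Neutral pions thus carry one third of the pion energy. Charged kaons carry half of the kaon energy, and $K_S$ and $K_L$ carry one quarter each.

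A spinless hadron $h$ decays isotropically. A daughter with rest-frame energy $E^*$ therefore receives, on average, a fraction $E^*/m_h$ of the parent's energy in any frame. Table I lists the resulting photon energy fractions $f_h$, using the branching ratios of Ref. [17]. Where kinematics does not fix the total $\pi^0$ energy, we give each $\pi^0$ only its rest mass.

**Table I.** Lower bounds on the energy fraction carried by photons from $\pi^0,\eta\to\gamma\gamma$. The factor 0.988 is $\mathrm{BR}(\pi^0\to\gamma\gamma)$.

| Hadron | Contributions | $f_h$ |
|---|---|---|
| $\pi$, charge average | $0.988/3$ | 0.329 |
| $K^\pm$ | $0.988\,[0.2067\times0.4975+(0.0507+0.0335+2\times0.0176)\times0.2734]$ | 0.1338 |
| $K_S$ | $0.988\times0.3069$ | 0.303 |
| $K_L$ | $0.988\,[0.1952+0.1254\times0.2712]$ | 0.226 |
| $\eta$ | $0.394+0.988\times0.326$ | 0.71 |

The kaon average is 0.199. Let $x_\pi$, $x_K$, $x_\eta$ and $x_B$ be the mean energy fractions in pions, kaons, $\eta$ mesons and (anti)baryons. The photon energy fraction of a hadronic decay satisfies

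$$f_\gamma\ \ge\ 0.329\,x_\pi+0.199\,x_K+0.71\,x_\eta\ \ge\ 0.199\,(1-x_B).\tag{4}$$

The narrow $\omega$, $\eta'$ and $\phi(1020)$ have appreciable isospin-violating decays. They can be treated as separate species, and each has $f_h>0.2$.

Below 1.88 GeV, $x_B=0$ exactly. From there to 3.73 GeV we assume $x_B\le0.2$, which is our only assumption about the hadron composition. For comparison, the measured baryonic modes of the isoscalar $J/\psi$ and $\chi_{c0}$ sum to a few percent [17].

Between 0.987 and 1.1 GeV, the kaon mass splitting favors $K^+K^-$. There we replace 0.199 by the charged-kaon value.

## III. Observation Data and Methodology

A channel with photon spectrum $N'(E)=\mathrm dN/\mathrm dE$ produces an intensity in every direction of at least

$$I(E)=\frac1{4\pi m\tau_i}\Big[D_G\,N'(E)+D_X\int_0^1\frac{\mathrm da}{a^2h(a)}\,N'(E/a)\Big].\tag{5}$$

Here $h(a)=(0.315\,a^{-3}+0.685)^{1/2}$, and $D_X=\bar\rho_{\rm DM}/H_0=1.73\times10^{22}\ \mathrm{GeV\,cm^{-2}}$ [18]. Absorption is negligible at the energies and redshifts that we use.

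For the Milky Way we take the NFW halo of Ref. [1], with $r_s=20$ kpc, $R_\odot=8.5$ kpc and $\rho_\odot=0.4\ \mathrm{GeV\,cm^{-3}}$. As in Ref. [13], we keep only the smallest column, which lies toward the anticenter:

$$D_G=\rho_sr_s\Big[\ln\Big(1+\frac{r_s}{R_\odot}\Big)-\frac{r_s}{r_s+R_\odot}\Big]=1.08\times10^{22}\ \mathrm{GeV\,cm^{-2}}.\tag{6}$$

### A. Fermi-LAT and EGRET: isotropic gamma rays

#### 1. Astrophysical background

Fermi-LAT measures an isotropic intensity of $(7.2\pm0.6)\times10^{-6}\ \mathrm{cm^{-2}s^{-1}sr^{-1}}$ above 100 MeV. The spectral index is $2.32\pm0.02$, and the foreground uncertainty is $+15\%/{-30\%}$ [19]. From 30 to 100 MeV we use the EGRET fit [20],

$$I=(7.32\pm0.34)\times10^{-9}\,(E/451\,\mathrm{MeV})^{-2.10\pm0.03}\ \mathrm{MeV^{-1}cm^{-2}s^{-1}sr^{-1}}.$$

We subtract no astrophysical sources. We exclude a model when its band-integrated signal exceeds 1.5 times the fitted spectrum. For comparison, raising the LAT normalization by $2\sigma$ and then by the full foreground uncertainty gives a factor of 1.34.

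With energies in GeV, the maximum photon intensity in a LAT band is

$$C(E_1,E_2)=1.08\times10^{-5}\big[(E_1/0.1)^{-1.32}-(E_2/0.1)^{-1.32}\big]\ \mathrm{cm^{-2}s^{-1}sr^{-1}}.\tag{7}$$

The maximum energy flux between 30 MeV and $m/2$ is

$$F(m)=\big\{3.32+4.46\,[1-(m/0.2)^{-0.32}]\big\}\times10^{-6}\ \mathrm{GeV\,cm^{-2}s^{-1}sr^{-1}},\tag{8}$$

where the first term comes from EGRET.

#### 2. Constraints for arbitrary hadron spectra

No photon from the decay has energy above $m/2$. The signal can therefore leave the band of Eq. (8) only by falling below $E_0=30$ MeV, and kinematics limits this loss.

Consider a spinless meson that emits photons of energy $E^*$ in its rest frame. Appendix A1 shows that, for any boost, the fraction of the photon energy above $qE^*$ is at least

$$\kappa(q)=\tfrac12\big(1+\sqrt{1-q^4}\big),\qquad 0<q<1.\tag{9}$$

Every photon counted in Table I has $E^*\ge m_{\pi^0}/2$. If it is emitted at scale factor $a$, it arrives above $E_0$ when its initial energy exceeds $E_0/a$. Define $q_0=2E_0/m_{\pi^0}=0.4445$. Multiplying Eq. (5) by $E$ and integrating gives

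$$\int_{E_0}^{m/2}E\,I\,\mathrm dE\ \ge\ \frac{f_\gamma}{4\pi\tau_i}\Big[D_G\,\kappa(q_0)+D_X\int_{q_0}^1\frac{\kappa(q_0/a)}{h(a)}\,\mathrm da\Big].\tag{10}$$

The coefficients of $D_G$ and $D_X$ are 0.990 and 0.408, so the bracket is $1.77\times10^{22}\ \mathrm{GeV\,cm^{-2}}$. Hence

$$\tau_i>f_\gamma\,\frac{1.77\times10^{22}\ \mathrm{GeV\,cm^{-2}}}{4\pi F(m)}.\tag{11}$$

Together with Eq. (4), this bounds $\tau_{\rm had}$ for any number of mesons and any division of energy among them.

#### 3. Constraints for known spectra

When $N'$ is known, a narrower band $[E_1,E_2]$ is more sensitive. Define $L(a)=\int_a^1\mathrm da'/[a'h(a')]$. Integrating Eq. (5) over the band gives

$$\tau_i>\frac{\int_{E_1}^\infty N'(E)\,W(E)\,\mathrm dE}{4\pi m\,C(E_1,E_2)},\qquad
W=\begin{cases}D_G+D_XL(E_1/E),&E<E_2,\\ D_X[L(E_1/E)-L(E_2/E)],&E>E_2.\end{cases}\tag{12}$$

**Neutral pions.** The spectrum is flat, $N'=3.95/p$, between $E_\pm=m/4\pm p/2$, where $p=m\beta_\pi/2$. We choose $E_2=E_+$ and $E_1=\max(E_+/2,\,0.1\ \mathrm{GeV})$. For $m\ge0.45$ GeV the band average of $L$ is 0.33, and

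$$\tau_{00}>4.0\times10^{26}\ \mathrm s\ \frac{E_+}{p}\,\frac{\mathrm{GeV}}{m}\Big(\frac{E_+}{0.2\ \mathrm{GeV}}\Big)^{1.32}.\tag{13}$$

At $m=0.35$ and 0.40 GeV the averages of $L$ are 0.178 and 0.269. These give $1.18\times10^{27}$ s and $1.08\times10^{27}$ s. The weakest value above 0.35 GeV is $1.0\times10^{27}$ s, near 0.45 GeV.

**Tau leptons.** Let $y=E/E_{\max}$, with $E_{\max}=m(1+\beta_\tau)/4$. We choose the band $0.2<y<0.4$. Appendix A2 shows that the numerator of Eq. (12) is at least $0.63\times10^{22}\ \mathrm{GeV\,cm^{-2}}$ for every $\beta_\tau$. Therefore

$$\tau_{\tau\tau}>7.7\times10^{25}\ \mathrm s\ \Big(\frac m{\mathrm{GeV}}\Big)^{0.32}\Big(\frac{1+\beta_\tau}2\Big)^{1.32}.\tag{14}$$

### B. Fermi-LAT: spectral features

#### 1. Astrophysical background

Albert et al. [21] searched for lines from 100 MeV to 10 GeV at Galactic latitudes $|b|>60^\circ$. At each trial energy $E_l$, they fitted a line plus a power law with free normalization and index. The fit window was $E_l(1\pm2\sigma)$, where $\sigma$ is the fractional energy resolution. Trial energies were spaced by $0.5\sigma E_l$.

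Their 95% CL limits on the lifetime $\tau_{\gamma\nu}$ of a particle of mass $2E_l$ decaying to $\gamma\nu$ are about $10^{28}$ s, including systematic errors. Three entries of their Table 3 are:

| $E_l$ [GeV] | 0.100 | 0.161 | 0.455 |
|---|---|---|---|
| $\tau_{\gamma\nu}$ [$10^{28}$ s] | 0.701 | 0.918 | 1.25 |

We adopt $\sigma=0.20$, 0.17 and 0.12 at these energies [21, 22]. Their mean halo column is $1.72\times10^{22}\ \mathrm{GeV\,cm^{-2}}$, which matches the polar column of our halo, $1.71\times10^{22}\ \mathrm{GeV\,cm^{-2}}$.

#### 2. Constraints on the $\pi^0\pi^0$ edge

A smeared step is concave just below its edge, so a line fit placed there returns a positive amplitude. We calculate this amplitude for a Gaussian energy response, at first order in the signal and leading order in $\sigma$.

Set $u=(E-E_l)/(\sigma E_l)$, and let $u_\pm$ correspond to $E_\pm$. Let $g$ be the unit Gaussian and $G$ its cumulative distribution. At this order, the likelihood fit is a least-squares projection onto $1$, $u$ and $g(u)$ over $|u|<2$.

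The part of $g$ orthogonal to the two background terms is $g_\perp=g-0.2386$, and $\int_{-2}^2g_\perp^2\,\mathrm du=0.0530$. An added spectrum $S(u)$ therefore shifts the fitted line flux by

$$\langle S\rangle\equiv\frac{1}{0.0530}\int_{-2}^2g_\perp(u)\,S(u)\,\mathrm du.\tag{15}$$

The response to a unit step is $R(u_+)=\langle G(u_+-u)\rangle$. It is odd in $u_+$ and positive for $u_+>0$. Simpson's rule with step 0.5 gives:

| $u_+$ | 0.5 | 0.75 | 1 | 1.25 | 1.5 | 2 |
|---|---|---|---|---|---|---|
| $R$ | 0.464 | 0.633 | 0.740 | 0.779 | 0.757 | 0.583 |

The lower edge of the box has $u_-<0$ and contributes $-R(u_-)\ge0$, which we drop. A box with differential flux $\mathrm d\Phi/\mathrm dE$ thus mimics a line of flux at least $\sigma E_l\,R(u_+)\,\mathrm d\Phi/\mathrm dE$.

The fitted amplitude has the same distribution whether this shift comes from a line or from a box. The published limit therefore applies to both. The halo factor cancels between the two signals, leaving

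$$\tau_{00}>7.9\,\sigma\,R(u_+)\,\frac{E_l^2}{m\,p}\ \tau_{\gamma\nu}(E_l).\tag{16}$$

For every mass from 0.31 to 0.987 GeV, the grid contains a trial energy with $0.75\le u_+\le1.4$. We also have $mp=2(E_+^2-E_-^2)\le2E_l^2(1+\sigma u_+)^2$. For $\sigma\ge0.12$, Eq. (16) then gives

$$\tau_{00}>0.25\,\tau_{\gamma\nu}(E_l)\approx2.5\times10^{27}\ \mathrm s.\tag{17}$$

The last value uses the characteristic line limit of $10^{28}$ s. Final-state radiation from $\mu^+\mu^-$ and $\pi^+\pi^-$ is at the percent level relative to the box.

## IV. Constraints on the Dark Matter Lifetime

Table II collects our results. The three edge entries use the line limits listed above, with $u_+=1$, 1 and 0.5.

**Table II.** Lower limits on the lifetimes and upper limits on the mixing angle.

| $m$ [GeV] | Channel | Eq. | $\tau_i$ [s] | $\tau_\phi$ [s] | $\theta$ |
|---|---|---|---|---|---|
| 0.316 | $\pi^0\pi^0$ edge | (16) | $3.1\times10^{27}$ | $6.3\times10^{26}$ | $6.3\times10^{-22}$ |
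| 0.35 | $\pi^0\pi^0$ | (12) | $1.1\times10^{27}$ | $2.3\times10^{26}$ | $8.8\times10^{-22}$ |
| 0.425 | $\pi^0\pi^0$ edge | (16) | $3.3\times10^{27}$ | $6.7\times10^{26}$ | $4.1\times10^{-22}$ |
| 0.60 | $\pi^0\pi^0$ | (13) | $1.1\times10^{27}$ | $2.2\times10^{26}$ | $4.8\times10^{-22}$ |
| 0.80 | $\pi^0\pi^0$ | (13) | $1.2\times10^{27}$ | $2.4\times10^{26}$ | $3.2\times10^{-22}$ |
| 0.984 | $\pi^0\pi^0$ edge | (16) | $2.4\times10^{27}$ | $4.8\times10^{26}$ | $1.8\times10^{-22}$ |
| 1.1 | hadrons | (11) | $5.3\times10^{25}$ | $4.3\times10^{25}$ | $6.4\times10^{-22}$ |
| 1.5 | hadrons | (11) | $5.1\times10^{25}$ | $4.1\times10^{25}$ | $5.5\times10^{-22}$ |
| 2.0 | hadrons | (11) | $3.9\times10^{25}$ | $3.1\times10^{25}$ | $5.4\times10^{-22}$ |
| 3.5 | hadrons | (11) | $3.7\times10^{25}$ | $2.9\times10^{25}$ | $4.2\times10^{-22}$ |
| 4 | $\tau^+\tau^-$ | (14) | $7.9\times10^{25}$ | $2.9\times10^{25}$ | $1.1\times10^{-22}$ |
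| 5 | $\tau^+\tau^-$ | (14) | $1.0\times10^{26}$ | $3.8\times10^{25}$ | $4.2\times10^{-23}$ |
| 7 | $\tau^+\tau^-$ | (14) | $1.3\times10^{26}$ | $4.8\times10^{25}$ | $2.4\times10^{-23}$ |
| 10 | $\tau^+\tau^-$ | (14) | $1.5\times10^{26}$ | $5.7\times10^{25}$ | $1.6\times10^{-23}$ |

The limit on $\theta$ also covers the threshold regions. From 0.987 to 1.1 GeV, the charged-kaon yield gives $\tau_{\rm had}>3.6\times10^{25}$ s and $\theta<8.3\times10^{-22}$. The hadronic limit applies up to 3.73 GeV, where Eq. (14) already gives $\theta<2.2\times10^{-22}$. Thus

$$\theta<9\times10^{-22}\qquad\text{for}\qquad0.31\ \mathrm{GeV}\le m\le10\ \mathrm{GeV}.\tag{18}$$

The strongest INTEGRAL limit quoted in Ref. [1] is $\theta\sim10^{-20}$, at 10 GeV. Ours is smaller there by a factor of several hundred.

Reference [2] quotes mixing angles down to $10^{-21}$. Its leading constraint changes from the 511 keV line to eROSITA at GeV masses. The latter is an estimate, rescaled from an $e^+e^-$ limit of $10^{24}$–$10^{25}$ s [3]. Our lifetimes exceed the top of that range by a factor of 3–6 above 1 GeV, and by a factor of 20–50 just below 1 GeV.

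The 511 keV limit strengthens toward low mass. For positrons from muon decay, the largest lifetime quoted in Ref. [2] is $10^{26}$ s, for an $L_\mu-L_\tau$ vector. Our gain near 0.3 GeV may therefore be only a factor of a few. These comparisons use the values stated in the text of those papers. Unlike the 511 keV and eROSITA limits, ours do not depend on cosmic-ray transport.

## V. Single Channel Limits

Our partial-lifetime limits also apply outside the Higgs portal.

For $\pi^0\pi^0$, earlier limits compared the signal with the total diffuse emission [5, 6, 12]. Equation (13) is a bound of the same kind, using foreground-subtracted data and including redshifted photons. The edge limit is a further two to three times stronger.

Equation (11) gives $\tau_i>2.1\times10^{26}f_\gamma$ s for any decay that produces $\pi^0$ or $\eta$ mesons, at any mass up to 10 GeV. In particular, every boson of mass 1.1–1.88 GeV that decays to hadrons through an isoscalar operator must have $\tau_{\rm had}>5\times10^{25}$ s. Examples are gluon-coupled pseudoscalars and gauge bosons of baryon number.

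Equation (4) does not apply to the dark photon, whose current has an isovector part. Equation (14) does apply. With $\Gamma_{\tau\tau}=\alpha\epsilon^2m\beta_\tau(3-\beta_\tau^2)/6$, it gives $\epsilon<7.7\times10^{-25}$ at 5 GeV and $\epsilon<4.3\times10^{-25}$ at 10 GeV. These lie below the values of $10^{-22}$ and $10^{-24}$ quoted in Refs. [1, 2]. However, a recast of direct positron limits [23] can be stronger, so we do not claim the leading dark photon constraint.

## VI. Summary and Outlook

Gamma rays strengthen the limits on Higgs-mixed scalar dark matter between the pion threshold and the reach of AMS-02. We find $\tau_\phi>(2\text{–}7)\times10^{26}$ s below the kaon threshold and $\tau_\phi\gtrsim(3\text{–}6)\times10^{25}$ s above it. From 3.55 to 4 GeV we quote only the limit on $\theta$. We do not improve existing results below 0.3 GeV or above 10 GeV.

Between 1 and 3.7 GeV, our limit allows the least favorable mixture and spectrum of mesons. A reliable hadronization model [11] would therefore strengthen it. A direct LAT fit of the box template below 1 GeV would remove the Gaussian approximation in Eq. (16).

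## Appendix A: Photon energy spectrum

### 1. Boosted two-photon decays

For a spinless parent of rapidity $\zeta$, the photon energy is uniform on $[E^*e^{-\zeta},E^*e^{\zeta}]$. Let $w=e^{-2\zeta}$. If $w\ge q^2$, no photon lies below $qE^*$. Otherwise, the fraction of the photon energy below $qE^*$ is

$$\lambda=\frac{q^2-w}{w^{-1}-w}<\frac{w}{1+w}<\frac12.$$

Rearranging gives $(1-\lambda)w^2-q^2w+\lambda=0$. Since $w$ is real, $4\lambda(1-\lambda)\le q^4$. With $\lambda<1/2$, this implies $\lambda\le(1-\sqrt{1-q^4})/2$, which proves Eq. (9). The bound holds for each rapidity, and hence for any distribution of rapidities.

The integrand in Eq. (10) takes the following values:

| $a$ | 0.4445 | 0.5 | 0.55 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|
| $\kappa/h$ | 0.242 | 0.450 | 0.547 | 0.627 | 0.756 | 0.856 | 0.932 | 0.990 |

It is concave, so the trapezoidal sum, 0.408, is a lower bound on the integral.

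### 2. Tau pairs

For an ultrarelativistic $\tau$ pair, Ref. [24] fits the photon spectrum as

$$N_\infty(y)=y^{-0.31}\,(6.94-4.93y-0.51y^2)\,e^{-4.53y},\qquad y<1.$$

The fit was made at TeV energies, where final-state radiation can supply up to about 10% of the photons that we use. We multiply the result by 0.8 to remove this contribution and allow for fit error.

Each $\tau$ is unpolarized, so its emission is isotropic in its rest frame. Let $n(x)$ be the rest-frame spectrum of the pair, with $x=2E^*/m_\tau$. Then $N_\infty(y)=\int_y^1n(x)\,\mathrm dx/x$.

At finite velocity, $y$ is uniform on $[x/r,x]$, where $r=(1+\beta_\tau)/(1-\beta_\tau)$. Therefore

$$\frac{\mathrm dN}{\mathrm dy}=\frac r{r-1}\big[N_\infty(y)-N_\infty(ry)\big]=N_\infty(y)+\frac{N_\infty(y)-rN_\infty(ry)}{r-1}.$$

Since $yN_\infty(y)$ decreases for $y\ge0.2$, the last term is nonnegative there. We may thus use $N_\infty$ as a lower bound at every velocity.

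At $y=0.2,0.3,\dots,0.8$, the fit equals 3.95, 2.02, 1.06, 0.560, 0.294, 0.152 and 0.076. The redshift weight is

$$L(a)=0.8055\,\big[1.1806-\operatorname{arsinh}(1.4747\,a^{3/2})\big].$$

Dropping $y>0.8$ and applying Simpson's rule, the numerator of Eq. (12) is

$$0.8\,(0.436\,D_G+0.183\,D_X)=0.63\times10^{22}\ \mathrm{GeV\,cm^{-2}}.$$

## Appendix B: Systematic uncertainties in the gamma-ray constraints

**Isotropic limits.** Equations (11)–(14) require that the signal not overshoot the data. They are not likelihood intervals, and they scale inversely with the factor 1.5 adopted in Sec. III A. Energy resolution and binning can weaken the $\pi^0\pi^0$ counting limit by about 20%, because its band ends at a sharp edge.

**Halo.** Using the polar column in place of the anticenter column would strengthen the isotropic limits by 35–45%. Omitting the Milky Way entirely would leave 35–40% of the lifetimes in Eqs. (11), (13) and (14). The edge limit is proportional to $\rho_\odot$.

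**Edge response.** Equation (16) is a leading-order recast of a published fit. At $u_+=1$, with constant exposure, the $O(\sigma)$ corrections to $R=0.74$ are:

- The flat box rises relative to a background $E^{-s}$. This adds $s\sigma\langle u\,G(1-u)\rangle=2.2\,s\sigma$.
- The absolute resolution grows with energy. This adds $\sigma\langle(u-2)\,g(u-1)\rangle=-1.4\,\sigma$.
- The index variation is proportional to $u-\sigma u^2/2$ instead of $u$. This changes $g_\perp$ by $-0.05\,\sigma u$ and adds $1.1\,\sigma$.

For $s\simeq2$, the sum is about $+4\sigma$, so omitting these terms is conservative. Non-Gaussian tails act in the opposite direction. A two-sided exponential response with the same 68% containment gives $R(1)=0.61$, a loss smaller than the omitted gain. We have not used the full LAT response. Above 0.35 GeV, Eq. (18) and the limit $\tau_\phi>2\times10^{26}$ s do not rely on the edge method.

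**Hadronic inputs.** Isospin breaking corrects Eq. (4) at the level of a few percent. The partial lifetimes in Table II do not depend on any calculated hadronic width. The total lifetimes do, most strongly near the charm threshold. The limits on $\theta$ above 3.73 GeV depend only on the leptonic width.

## References

[1] T. T. Q. Nguyen, I. John, T. Linden and T. M. P. Tait, arXiv:2412.00180.

[2] T. T. Q. Nguyen, P. De la Torre Luque, I. John, S. Balaji, P. Carenza and T. Linden, arXiv:2507.13432.

[3] S. Balaji et al., arXiv:2506.02310.

[4] R. K. Leane and G. Sundaresan, arXiv:2612.19331.

[5] K. K. Boddy and J. Kumar, arXiv:1504.04024.

[6] A. Coogan, L. Morrison and S. Profumo, arXiv:1907.11846.

[7] "Indirect Detection of Low-mass Dark Matter Through the $\pi^0$ and $\eta$ Windows," arXiv:2205.09356.

[8] C. Blanco and D. Hooper, arXiv:1811.05988.

[9] M. W. Winkler, arXiv:1809.01876.

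[10] P. Blackstone, J. Tarrús Castellà, E. Passemar and J. Zupan, arXiv:2407.13587.

[11] "Branching ratios for Higgs-mixed scalars at the GeV scale from hadronisation models with conservation laws," arXiv:2510.17961.

[12] R. Essig, E. Kuflik, S. D. McDermott, T. Volansky and K. M. Zurek, arXiv:1309.4091.

[13] M. Cirelli, E. Moulin, P. Panci, P. D. Serpico and A. Viana, arXiv:1205.5283.

[14] C. H. Llewellyn Smith and A. Pais, Phys. Rev. D **6**, 2625 (1972).

[15] A. Ibarra, S. López Gehler and M. Pato, arXiv:1205.0007.

[16] "Search for dark matter gamma-ray line-like and box-like spectral features in the Milky Way halo using 17 Years of Fermi-LAT data," arXiv:2612.30895.

[17] Particle Data Group, Phys. Rev. D **110**, 030001 (2024).

[18] Planck Collaboration, arXiv:1807.06209.

[19] M. Ackermann et al., arXiv:1410.3696.

[20] P. Sreekumar et al., Astrophys. J. **494**, 523 (1998).

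[21] A. Albert et al., arXiv:1406.3430.

[22] M. Ackermann et al., arXiv:1206.1896.

[23] M. Boudaud, J. Lavalle and P. Salati, arXiv:1612.07698.

[24] N. Fornengo, L. Pieri and S. Scopel, arXiv:hep-ph/0407342.
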